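\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mnp}{(m\cdot\nabla p)}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title[Stationary biological networks in the plane]
{An elementary proof of regularity for a stationary biological network model in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Biological network formation, Caccioppoli inequality, discrete Gronwall inequality, hole filling}

\begin{document}

\begin{abstract}
We give a short proof of X. Xu's theorem that stationary weak solutions of the Hu--Cai network model are classical in two space dimensions. One Caccioppoli inequality for the pressure and the mean value formula for the Laplacian combine into a linear recursion, which bounds the conductance vector. Hole filling and Schauder theory finish the argument.
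\end{abstract}

\maketitle

\section{Introduction}

On a bounded domain $\Omega\subset\R^2$, consider the elliptic system
\begin{align}
-\dv\left[(I+m\otimes m)\nabla p\right]&=S(x)\quad\text{in $\Omega$,}\label{e1}\\
-D^2\Delta m&=E^2\mnp\nabla p-|m|^{2(\gamma-1)}m\quad\text{in $\Omega$,}\label{e2}
\end{align}
with the boundary conditions
\begin{equation}\label{e3}
p=0,\quad m=0\quad\text{on $\partial\Omega$.}
\end{equation}
Our standing hypotheses are:
\begin{enumerate}
\item[(H1)] $S\in L^{q_0}(\Omega)$ for some $q_0\in(1,\infty)$;
\item[(H2)] $D>0$, $E>0$ and $\gamma>\frac12$.
\end{enumerate}
The system describes the steady states of a continuum model for the formation of biological transport networks, which goes back to Hu and Cai \cite{HC}. The scalar $p$ is a pressure, the vector $m$ is a conductance, and $S$ is a source. The evolution model has the additional term $\partial_tm$ on the left of \eqref{e2}. For functions independent of time, the notion of solution used in \cite{HMP,X1} reads as follows.

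\begin{definition}
We call $(m,p)$ a stationary weak solution if:
\begin{enumerate}
\item[(D1)] $m\in\big(W^{1,2}_0(\Omega)\cap L^{2\gamma}(\Omega)\big)^2$, $p\in W^{1,2}_0(\Omega)$ and $m\cdot\nabla p\in L^2(\Omega)$;
\item[(D2)] \eqref{e1} and \eqref{e2} hold as identities between distributions on $\Omega$.
\end{enumerate}
\end{definition}

Weak solutions of the evolution model were constructed in \cite{HMP,HMPS}, and Liu and Xu \cite{LX} proved their partial regularity. Uniqueness and stability of planar steady states for large diffusion are treated in \cite{CLX}. The purpose of this paper is to give a simple proof of the following result of Xu \cite{X1}.

\begin{main}
Assume (H1) and (H2), and suppose that $S$ is locally H\"older continuous in $\Omega\subset\R^2$. Then every stationary weak solution $(m,p)$ of \eqref{e1}--\eqref{e3} is locally classical. More precisely, for each ball $B$ with $\overline B\subset\Omega$ there is a $\beta\in(0,1)$ such that $m$ and $p$ are of class $C^{2,\beta}_{\loc}(B)$.
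\end{main}

The proof in \cite{X1} obtains the continuity of $p$ from the theory of weakly monotone functions and then shows that all powers of $|m|$ obey local energy estimates. It goes on to use BMO, $A_q$-weights and the maximal theorem to place $\mnp\nabla p$ in the local Hardy space. A second route is offered by Xu's later paper \cite{X2}, which also covers the evolution model. It starts from previously established logarithmic estimates for the oscillation and the energy of $p$, and it relies on an inequality for the Stummel--Kato class and a logarithmic version of Campanato's iteration. We need none of these tools. We reach the H\"older continuity of $m$ using only basic facts about Sobolev functions, and Schauder theory is the only elliptic regularity theory that we quote. Our argument concerns the stationary problem alone.

The difficulty is that (D1) does not bound $m$. Hence \eqref{e1} is not known to be uniformly elliptic, and the cubic term in \eqref{e2} is merely integrable. Both equations, however, are governed by the energy density
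\[
F=|\nabla p|^2+\mnp^2 .
\]
Take concentric balls of radii $2^{-k}R$. Let $\mu_k$ be the integral of $F$ over the $k$-th ball, and let $a_k$ be one plus the length of the mean of $m$ there. Up to geometrically small errors, \eqref{e1} and \eqref{e2} give, respectively,
\[
\mu_k\le c\,a_k(\mu_{k-1}-\mu_k)\qquad\text{and}\qquad a_{k+1}\le a_k+c\,\mu_k .
\]
Thus $a_{k+1}\le a_k\big(1+c(\mu_{k-1}-\mu_k)\big)$. The differences telescope, so $a_k$ stays bounded, and so does $m$. The first inequality then forces $\mu_k$ to decay geometrically, by Widman's hole-filling device \cite{W}.

In method, the closest earlier work is that of Chae and Wolf \cite{CW} on the planar stationary Hall-MHD system. They too justify an energy identity by a commutator estimate, derive a Caccioppoli inequality whose constant grows linearly with a mean value, bound the mean values, and fill the hole. Their bound on the mean values passes through a logarithmic growth estimate and a logarithmic decay lemma. Here \eqref{e2} controls the increments of the means linearly in $\mu_k$, and the recursion above takes the place of that stage.

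Section 2 contains three lemmas of a general nature. In Section 3 we prove the Caccioppoli inequality, the boundedness of $m$ and its H\"older continuity, and then deduce the theorem.

\section{Preliminary results}

We write $B_r(y)$ for the open disk with center $y$ and radius $r$, and $A_r(y)$ for the annulus $\{x:r<|x-y|<2r\}$. The mean of a scalar or vector function $f$ over a set $G$ is $f_G$, and $f_{y,r}=f_{B_r(y)}$. The norm of $L^q(U)$ is $\|\cdot\|_{q,U}$, with $U$ omitted when $U=\R^2$.

We use two standard inequalities. The first is
\begin{equation}\label{tr}
\|f-f(\cdot-h)\|_2\le|h|\,\|\nabla f\|_2\qquad\text{for $f\in W^{1,2}(\R^2)$, $h\in\R^2$.}
\end{equation}
The second is the Sobolev--Poincar\'e inequality. If $U$ is $B_{2r}(y)$ or $A_r(y)$, $G\subset U$ has measure $|G|\ge\frac14|U|$, and $1\le q<\infty$, then
\begin{equation}\label{sp}
\|f-f_G\|_{q,U}\le c(q)\,r^{2/q}\|\nabla f\|_{2,U}\qquad\text{for $f\in W^{1,2}(U)$.}
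\end{equation}
The usual statement has $G=U$. The general case follows from it because $|f_G-f_U|\le\frac4{|U|}\int_U|f-f_U|\,dx$.

Fix a nonnegative $\rho\in C_0^\infty(B_1(0))$ with integral one, and set $\rho_\ep(h)=\ep^{-2}\rho(h/\ep)$ and $f_\ep=\rho_\ep*f$. Our first lemma is a commutator estimate of the type due to Friedrichs and to DiPerna and Lions \cite{DL}. It is needed only because (D2) allows no test functions other than smooth ones.

\begin{lemma}\label{comm}
Let $m\in\big(W^{1,2}(\R^2)\big)^2$ and $p\in W^{1,2}(\R^2)$ satisfy $m\cdot\nabla p\in L^2(\R^2)$. Then $m\cdot\nabla p_\ep\to m\cdot\nabla p$ in $L^2(\R^2)$ as $\ep\to0$.
\end{lemma}

\begin{proof}
Since $\mnp_\ep\to m\cdot\nabla p$ in $L^2$, it suffices to consider
\[
T_\ep(x)=\big(m\cdot\nabla p_\ep-\mnp_\ep\big)(x)=\int\rho_\ep(h)\big(m(x)-m(x-h)\big)\cdot\nabla p(x-h)\,dh .
\]
By the Cauchy--Schwarz inequality,
\[
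|T_\ep(x)|^2\le\|\nabla p\|^2_{2,B_\ep(x)}\int\rho_\ep(h)^2|m(x)-m(x-h)|^2\,dh .
\]
Integration in $x$ and \eqref{tr} give
\[
\|T_\ep\|_2^2\le\Big(\sup_x\|\nabla p\|^2_{2,B_\ep(x)}\Big)\|\nabla m\|_2^2\int\rho_\ep(h)^2|h|^2\,dh .
\]
In two dimensions the last integral does not depend on $\ep$. The supremum tends to zero because $|\nabla p|^2$ is integrable.
\end{proof}

The second lemma is a form of the classical mean value formula.

\begin{lemma}\label{mean}
Suppose that $f$ and its distributional Laplacian belong to $L^1(\Omega)$, where $f$ may be vector-valued. If $\overline{B_r(y)}\subset\Omega$, then
\[
|f_{y,r}-f_{y,r/2}|\le\int_{B_r(y)}|\Delta f|\,dx .
\]
\end{lemma}

\begin{proof}
By mollification we may take $f$ to be smooth. Let $\phi(s)$ be the mean of $f$ over the circle $\partial B_s(y)$. The divergence theorem gives $\phi'(s)=\frac1{2\pi s}\int_{B_s(y)}\Delta f\,dx$. Hence
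\[
|\phi(s)-\phi(s/2)|\le\frac{\ln2}{2\pi}\int_{B_r(y)}|\Delta f|\,dx\qquad\text{for $0<s\le r$.}
\]
The claim follows, since $f_{y,r}-f_{y,r/2}=\frac2{r^2}\int_0^r\big(\phi(s)-\phi(s/2)\big)s\,ds$.
\end{proof}

Finally, we state the interior Schauder theory for weak solutions. See \cite[Corollary 8.36]{GT} for part (i) and \cite[Theorems 8.8 and 9.19]{GT} for part (ii).

\begin{lemma}\label{sch}
Let $B$ be a ball, let $0<\beta<1$, and let $M(x)\ge I$ be a symmetric matrix function on $B$. Suppose that $f\in W^{1,2}(B)$ solves $-\dv(M\nabla f)=g$ in the sense of distributions.
\begin{enumerate}
\item[(i)] If $M\in C^{\beta}_{\loc}(B)$ and $g\in L^\infty_{\loc}(B)$, then $f\in C^{1,\beta}_{\loc}(B)$.
\item[(ii)] If $M\in C^{1,\beta}_{\loc}(B)$ and $g\in C^{\beta}_{\loc}(B)$, then $f\in C^{2,\beta}_{\loc}(B)$.
\end{enumerate}
\end{lemma}

\section{Main results}

Throughout this section (H1) and (H2) hold and $(m,p)$ is a stationary weak solution. The H\"older continuity of $S$ is not used in the three propositions. We extend $m$ and $p$ by zero. They then belong to $W^{1,2}(\R^2)$ and to $L^q(\R^2)$ for all $1\le q<\infty$, and $F\in L^1(\R^2)$. Put
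\[
q_1=\frac{q_0}{q_0-1},\qquad\delta=\frac2{q_1}>0 .
\]
Constants $c$ may depend on the data, on the solution, and on the number $R$ introduced below. They never depend on the points $y,z$, the radius $r$ or the index $k$.

We start with the Caccioppoli inequality, which uses only \eqref{e1}. What matters is that $|m_{y,r}|$ enters to the first power, although the coefficients of \eqref{e1} are quadratic in $m$.

\begin{proposition}\label{pro1}
Whenever $B_{2r}(y)\subset\Omega$,
\[
\int_{B_r(y)}F\,dx\le c\,(1+|m_{y,r}|)\int_{A_r(y)}F\,dx+c\,r^\delta .
\]
\end{proposition}

\begin{proof}
We omit the center $y$ from the notation for disks and annuli. The field $u=\nabla p+\mnp m$ satisfies
\[
-\dv u=S,\qquad|u|\le(1+|m|)F^{1/2}.
\]
In particular, $u\in L^{4/3}(\Omega)$. Choose $\xi\in C_0^\infty(B_{2r})$ with $0\le\xi\le1$, $\xi=1$ on $B_r$ and $|\nabla\xi|\le2/r$. Let $\lambda=p_{A_r}$. The smooth test function $\xi(p_\ep-\lambda)$ gives
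\[
\int\xi\big[\nabla p\cdot\nabla p_\ep+\mnp(m\cdot\nabla p_\ep)\big]dx
=-\int_{A_r}(p_\ep-\lambda)\,u\cdot\nabla\xi\,dx+\int_{B_{2r}}S\xi(p_\ep-\lambda)\,dx .
\]
Let $\ep\to0$. By Lemma \ref{comm}, the left side tends to $\int\xi F\,dx$. On the right we use that $p_\ep\to p$ in $L^4$ and in $L^{q_1}$. H\"older's inequality then yields
\begin{equation}\label{cac}
\int_{B_r}F\,dx\le\frac2r\,\|p-\lambda\|_{4,A_r}\big\|1+|m|\big\|_{4,B_{2r}}\|F\|_{1,A_r}^{1/2}
+\|S\|_{q_0,\Omega}\|p-\lambda\|_{q_1,B_{2r}} .
\end{equation}
Three applications of \eqref{sp} give
\begin{align*}
\|p-\lambda\|_{4,A_r}&\le c\,r^{1/2}\|\nabla p\|_{2,A_r}\le c\,r^{1/2}\|F\|_{1,A_r}^{1/2},\\
\big\|1+|m|\big\|_{4,B_{2r}}&\le c\,r^{1/2}\big(1+|m_{y,r}|+\|\nabla m\|_2\big)\le c\,r^{1/2}(1+|m_{y,r}|),\\
\|p-\lambda\|_{q_1,B_{2r}}&\le c\,r^{\delta}\|\nabla p\|_2\le c\,r^\delta .
\end{align*}
Inserting these in \eqref{cac} proves the proposition.
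\end{proof}

Now fix $R\in(0,1)$ and let $\Omega_R=\{y\in\Omega:\dist(y,\partial\Omega)>2R\}$. For $y\in\Omega_R$ and integers $k\ge-1$, define
\[
r_k=2^{-k}R,\qquad\mu_k=\int_{B_{r_k}(y)}F\,dx,\qquad a_k=1+|m_{y,r_k}| .
\]
The sequence $\mu_k$ is nonnegative and nonincreasing, and Proposition \ref{pro1} says that
\begin{equation}\label{one}
\mu_k\le c\,a_k(\mu_{k-1}-\mu_k)+c\,r_k^\delta\qquad\text{for $k\ge0$.}
\end{equation}
The next proposition is the key step.

\begin{proposition}\label{pro2}
We have $a_k\le c$ for all $k\ge0$ and all $y\in\Omega_R$.
\end{proposition}

\begin{proof}
By \eqref{e2}, $\Delta m$ is a function, and $|\Delta m|\le cF+c|m|^{2\gamma-1}$ in $\Omega$. Since $|m|^{2\gamma-1}\in L^{q_0}(\Omega)$, its integral over a disk of radius $r$ is at most $c\,r^\delta$. Lemma \ref{mean} therefore gives
\begin{equation}\label{two}
|m_{y,r_{k+1}}-m_{y,r_k}|\le c\,\mu_k+c\,r_k^\delta\qquad\text{for $k\ge0$.}
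\end{equation}
Substitute \eqref{one} into \eqref{two} and use $a_k\ge1$ to get
\[
a_{k+1}\le a_k\big(1+c(\mu_{k-1}-\mu_k)+c\,r_k^\delta\big).
\]
Because $1+t\le e^t$, it follows that
\[
a_k\le a_0\exp\Big(c\sum_{j=0}^\infty(\mu_{j-1}-\mu_j)+c\sum_{j=0}^\infty r_j^\delta\Big)
\le a_0\exp\big(c\|F\|_1+cR^\delta\big).
\]
Finally, $a_0\le1+\|m\|_2/R$.
\end{proof}

With $a_k$ bounded, the same two inequalities \eqref{one} and \eqref{two} give a modulus of continuity.

\begin{proposition}\label{pro3}
The function $m$ has a locally H\"older continuous representative in $\Omega$.
\end{proposition}

\begin{proof}
By \eqref{one} and Proposition \ref{pro2}, there is a constant $c_0$ such that $\mu_k\le c_0(\mu_{k-1}-\mu_k)+c\,r_k^\delta$. We fill the hole by adding $c_0\mu_k$ to both sides, which gives
\[
\mu_k\le\theta\mu_{k-1}+c\,r_k^\delta,\qquad\theta=\frac{c_0}{1+c_0}<1 .
\]
Choose $0<\alpha<\min\{1,\delta\}$ with $2^\alpha\theta<1$. The numbers $b_k=r_k^{-\alpha}\mu_k$ satisfy $b_k\le2^\alpha\theta\,b_{k-1}+c$ and $b_{-1}\le R^{-\alpha}\|F\|_1$, so they are bounded. Thus $\mu_k\le c\,r_k^\alpha$. If $y\in\Omega_R$ is a Lebesgue point of $m$, summing \eqref{two} from $k$ onward gives
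\[
|m(y)-m_{y,r_k}|\le c\,r_k^\alpha\qquad\text{for $k\ge0$.}
\]
On the other hand, the Cauchy--Schwarz inequality and \eqref{tr} show that
\[
|m_{y,r}-m_{z,r}|\le\frac{|y-z|}{r}\,\|\nabla m\|_2\qquad\text{for all $y,z\in\R^2$ and $r>0$.}
\]
Given Lebesgue points $y,z\in\Omega_R$ with $0<|y-z|\le R^2$, pick $k\ge0$ with $r_{k+1}<|y-z|^{1/2}\le r_k$. Then
\[
|m(y)-m(z)|\le c\,r_k^\alpha+c\,\frac{|y-z|}{r_k}\le c\,|y-z|^{\alpha/2}.
\]
Almost every point is a Lebesgue point and $R\in(0,1)$ is arbitrary, so the proposition follows.
\end{proof}

It remains to apply Lemma \ref{sch} three times.

\begin{proof}[Proof of the main theorem]
Let $B$ be a ball with $\overline B\subset\Omega$. By hypothesis and by Proposition \ref{pro3}, both $S$ and the matrix $I+m\otimes m\ge I$ are H\"older continuous on $\overline B$. Part (i) of Lemma \ref{sch}, applied to \eqref{e1}, gives $p\in C^{1,\beta}_{\loc}(B)$ for some $\beta\in(0,1)$.

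Since $\gamma>\frac12$, the map $\zeta\mapsto|\zeta|^{2(\gamma-1)}\zeta$, with value $0$ at the origin, is locally H\"older continuous on $\R^2$ with exponent $\min\{1,2\gamma-1\}$. After decreasing $\beta$, we may therefore assume that $S$ and the right side of \eqref{e2} lie in $C^\beta_{\loc}(B)$. Part (ii), applied with $M=I$ to each component of \eqref{e2}, gives $m\in\big(C^{2,\beta}_{\loc}(B)\big)^2$.

In particular, $I+m\otimes m\in C^{1,\beta}_{\loc}(B)$. Part (ii), applied to \eqref{e1}, now gives $p\in C^{2,\beta}_{\loc}(B)$. All terms in \eqref{e1} and \eqref{e2} are then continuous, so both equations hold at every point of $B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLX} J. A. Carrillo, B. Li and L. Xie,
\emph{Boundedness and stability of a 2-D parabolic-elliptic system arising in biological transport networks},
arXiv:2503.12081.

\bibitem{CW} D. Chae and J. Wolf,
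\emph{Regularity of the 3D stationary Hall magnetohydrodynamic equations on the plane},
Comm. Math. Phys. \textbf{354} (2017), 213--230; arXiv:1608.02074.

\bibitem{DL} R. J. DiPerna and P.-L. Lions,
\emph{Ordinary differential equations, transport theory and Sobolev spaces},
Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{GT} D. Gilbarg and N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, Berlin, 1983.

\bibitem{HMP} J. Haskovec, P. Markowich and B. Perthame,
\emph{Mathematical analysis of a PDE system for biological network formation},
Comm. Partial Differential Equations \textbf{40} (2015), 918--956.

\bibitem{HMPS} J. Haskovec, P. Markowich, B. Perthame and M. Schlottbom,
\emph{Notes on a PDE system for biological network formation},
Nonlinear Anal. \textbf{138} (2016), 127--155.

\bibitem{HC} D. Hu and D. Cai,
\emph{Adaptation and optimization of biological transport networks},
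Phys. Rev. Lett. \textbf{111} (2013), 138701.

\bibitem{LX} J.-G. Liu and X. Xu,
\emph{Partial regularity of weak solutions to a PDE system with cubic nonlinearity},
J. Differential Equations \textbf{264} (2018), 5489--5526.

\bibitem{W} K.-O. Widman,
\emph{H\"older continuity of solutions of elliptic systems},
Manuscripta Math. \textbf{5} (1971), 299--308.

\bibitem{X1} X. Xu,
\emph{Regularity theorems for a biological network formulation model in two space dimensions},
Kinet. Relat. Models \textbf{11} (2018), 397--408; arXiv:1612.04738.

\bibitem{X2} X. Xu,
\emph{H\"older continuity of weak solutions to an elliptic-parabolic system modeling biological transportation network},
arXiv:2212.01339.

\end{thebibliography}

\end{document}
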